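\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SK}{\operatorname{SK}}
\newcommand{\Sn}{\operatorname{Sn}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\tF}{\widetilde F}

\title[Failure of the local-global principle]{Failure of the local-global
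principle for simply connected groups over function fields of surfaces
over local and global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colliot-Th\'el\`ene, Parimala and Suresh conjectured that torsors under
semisimple simply connected groups over the function field of a $p$-adic
curve satisfy a local-global principle with respect to discrete valuations.
We show that this principle does not survive the addition of one variable.
It fails over every field which is finitely generated

(i) of transcendence degree at least $2$ over a $p$-adic field, $p$ odd, or

(ii) of transcendence degree at least $3$ over $\bbF_p$, $p$ odd, or

(iii) of transcendence degree $2$ over $\bbQ$.

For instance, over $\bbQ_5(x,y)$ and over $\bbF_5(x,y,z)$ there are
biquaternion algebras for which arbitrarily many classes modulo reduced
norms become trivial in every completion. The Rost invariant of our torsors
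is zero. They are detected by a reciprocity law in higher degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and let $\Omega$ be the set of all its discrete
valuations. For $v\in\Omega$ write $F_v$ for the completion. For a linear
algebraic group $G/F$, put
$$\Sha(F,G)=\operatorname{Ker}\Big[H^1(F,G)\to\prod_{v\in\Omega}H^1(F_v,G)\Big].$$
Let $G$ be semisimple and simply connected. If $F$ is a global field without
real places, this set is trivial, by theorems of Kneser, Harder and
Chernousov. Colliot-Th\'el\`ene, Parimala and Suresh proposed the following
analogue.

\medskip

{\it Conjecture} (\cite[Conjecture 2]{CTPS}). If $F$ is the function field
of a curve over a $p$-adic field and $G/F$ is semisimple and simply
connected, then $\Sha(F,G)$ is trivial.

\medskip

For classical groups, under restrictions on $p$, this is now a theorem
(\cite{Hu}, \cite{Preeti}, \cite{PPS}, \cite{PS}). The companion conjecture
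on projective homogeneous spaces was proved by Gille and Parimala \cite{GP},
again away from a few primes. One would like to know whether these results
are instances of a general principle for fields of arithmetic origin.

\medskip

{\it Question.} Let $F$ be a finitely generated field without orderings, or
a function field in several variables over a $p$-adic field. Is $\Sha(F,G)$
trivial for every semisimple simply connected group $G/F$? Is this so at
least when $F$ is a rational function field?

\medskip

Over other fields, two sources of counterexamples are known. A nonzero
unramified symbol of degree 3 on a complex threefold, such as the one in
Gabber's appendix to \cite{CTG}, gives a locally trivial torsor under the
split group $G_2$. This mechanism is not available over a rational function
field (\S\ref{why}). In \cite{CTHHKPS}, Colliot-Th\'el\`ene, Harbater,
Hartmann, Krashen, Parimala and Suresh give an example over the function
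field of a curve over $k((t))$. They start from a simply connected $k$-group
with nontrivial $R$-equivalence and from a curve whose reduction graph has a
loop. In their example the residue field $k$ already has cohomological
dimension at least~4.

\bigskip

We answer both parts of the question in the negative.

1) For rational function fields we prove the following (Theorem
\ref{rational}).

{\it Let $n\geq 2$ and $r\geq 1$. Let $K$ be a $p$-adic field or a field
$\bbF(x_0)$ with $\bbF$ finite of characteristic $p$. Assume that $p$ is odd
and that $-1$ is a square in $K$. Over $F=K(x_1,\dots,x_n)$ there is a
quadratic form $q$ of dimension $3\cdot 2^{n-1}$ such that
$\Sha(F,\Spin(q))$ has at least $2^r$ elements. For $n=2$, the same holds
with $K$ a suitable finite extension of any given number field.}

For $n=2$ the group is $\SL_1(A)$ with $A$ a biquaternion algebra. Thus the
local-global principle for reduced norms, which over $p$-adic curves is a
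theorem of Parimala, Preeti and Suresh \cite{PPS} in index prime to $p$,
fails for the projective plane (Corollary \ref{nrd}).

2) The failure is not special to rational varieties (Theorem \ref{every}).

{\it Let $F$ be finitely generated of transcendence degree at least $2$ over
a $p$-adic field with $p$ odd, or of transcendence degree at least $3$ over
$\bbF_p$ with $p$ odd, or of transcendence degree $2$ over $\bbQ$. Then
$\Sha(F,G)$ is nontrivial for some semisimple simply connected group $G/F$.}

The method does not reach dyadic local fields, nor transcendence degree at
least 3 over $\bbQ$ (Remark \ref{open}). It says nothing about the remaining
cases of the conjecture itself.

\medskip

Here is the idea. Platonov \cite{Pl} showed that the algebra
$(a,x)\otimes(b,y)$ over $k(x,y)$ may have nontrivial $\SK_1$. We start from
an algebra of a similar shape, ramified along a cycle of four lines on
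$\bbP^1\times\bbP^1$, and we choose a cyclic extension $\tF/F$ of degree 4
which splits along each line but has monodromy around the cycle. We then
replace each entry of the algebra by a norm from $\tF$ which agrees with it
along the cycle. Because the entries are norms, a certain element $g$ is a
spinor norm in every completion (\S\ref{local}). Because nothing has changed
along the cycle, the monodromy prevents $g$ from being a spinor norm over
$F$ (\S\ref{cycle}).

Several ingredients come from earlier work. Combining a loop with nontrivial
$R$-equivalence is the principle of \cite{CTHHKPS}. Double residues were
used as obstructions in \cite{CTPS2}, in particular for products of norms
from the three quadratic subfields of a biquadratic extension, and our $g$
becomes such a product over $\tF$. The invariant of \S\ref{invariant} is an
elementary substitute, valid in all degrees, for Rost's invariant
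$\SK_1(A)\to H^4(F,\bbZ/2)$ of biquaternion algebras (\cite[\S 17]{KMRT}).
The passage from 1) to 2) through extensions of odd degree is borrowed from
Auel and Suresh \cite{AS}. The use of norms to secure triviality at all
discrete valuations at once appears to be new.

\medskip

Discrete valuations have value group $\bbZ$. We write $H^s(E)$ for
$H^s(E,\bbZ/2)$, we write $(a)\in H^1(E)$ for the class of $a\in E^*$, and
we denote cup-products by juxtaposition. The residue map at $v$ is
$\partial_v$.

\section{Why the Rost invariant is of no help over a rational function field}
\label{why}

The following fact is well known.

\begin{prop}\label{faddeev}
Let $F=k(t)$ and let $N$ be invertible in $k$. A class in
$H^3(F,\mu_N^{\otimes 2})$ which vanishes over each $F_v$ is zero.
\end{prop}

\begin{proof}
The class has no residue at the closed points of $\bbP^1_k$, so it comes
from $k$ (\cite[Part I, \S 9]{GMS}). Restriction from $k$ to $k((t))$ is
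injective.
\end{proof}

Over such a field, a locally trivial torsor therefore has trivial Rost
invariant, at least away from the characteristic. By the theorem of
Merkurjev and Suslin on reduced norms, $\Sha(F,\SL_1(A))$ is trivial
whenever the index of $A$ is squarefree and invertible in $F$. The first
case left open is that of index~4.

For a biquaternion algebra $A$, the class of a square $g^2$ in
$H^1(F,\SL_1(A))=F^*/\Nrd(A^*)$ has trivial Rost invariant. Merkurjev
observed that this class need not be trivial (\cite[Remark 5.1]{CTPS}). In
his example the nontriviality is visible at a discrete valuation. We shall
produce classes of the same shape which no discrete valuation detects.

\section{A criterion for being a spinor norm in a completion}\label{local}

In \S\S\ref{local}--\ref{cycle}, {\it all fields have characteristic
different from $2$ and contain a square root $i$ of $-1$}. Thus $2=0$ in the
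Witt ring, and $(a)(a)=0$. We write $\pf{a_1,\dots,a_s}$ for the Pfister
form $\qf{1,a_1}\otimes\dots\otimes\qf{1,a_s}$, and $I^sE$ for the $s$-th
power of the fundamental ideal of the Witt ring $W(E)$.

Fix $m\geq 2$ and elements $u,u',w,w',t_1,\dots,t_{m-2}$ of $F^*$, which we
call the {\it entries}. Put
\begin{equation}\label{defq}
q_0=\qf{u,u',uu',w,w',ww'},\qquad \rho=\pf{t_1,\dots,t_{m-2}},\qquad
q=\rho\otimes q_0 .
\end{equation}
For $m=2$ we have $\rho=\qf 1$. The form $q_0$ is an Albert form of
$(u,u')\otimes(w,w')$, and $q_0=\pf{u,u'}+\pf{w,w'}$ in $W(F)$. Hence $q$
has dimension $3\cdot2^{m-1}$ and lies in $I^mF$.

For a field $E\supset F$, let $\Sigma(E)$ be the set of $b\in E^*$ such that
$q\otimes\pf b$ is isotropic over $E$. Equivalently, $b$ is the product of
two nonzero values of $q_E$. The subgroup $\Sn(E)$ generated by $\Sigma(E)$
contains $E^{*2}$ and is the group of spinor norms of $q_E$. If $q_E$ is
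isotropic, then $\Sigma(E)=E^*$. The isogeny
$\Spin(q)\to\operatorname{SO}(q)$, with central kernel $\mu_2$, gives an
injection, functorial in $E$,
\begin{equation}\label{inj}
E^*/\Sn(E)\hookrightarrow H^1(E,\Spin(q)).
\end{equation}

Let $f\in F^*$ be a nonsquare, and let a bar denote conjugation in
$F_2=F(\sqrt f)$. Put
$$d_1=u,\qquad d_2=w,\qquad d_3=uw .$$
Assume that no $d_j$ is a square in $F$, and that $u=c_1\bar c_1$ and
$w=c_2\bar c_2$ with $c_1,c_2\in F_2$. Put $c_3=c_1c_2$ and write
$c_j=\alpha_j+\beta_j\sqrt f$ with $\alpha_j,\beta_j\in F$. Since
$d_j=c_j\bar c_j$ is not a square, $\beta_j\neq0$. We define
\begin{equation}\label{defg}
g=2\beta_1\beta_2\beta_3\in F^*,\qquad
b_j=c_j^2-d_j=2\beta_jc_j\sqrt f\in F_2^*\quad(j=1,2,3).
\end{equation}

\begin{lem}\label{identity}
(i) The form $\pf{d_j,b_j}$ is hyperbolic over $F_2$, and
$b_j\in\Sigma(F_2)$.

(ii) Modulo $F_2^{*2}$ one has $b_1b_2b_3\equiv g\sqrt f$ and
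$b_3\bar b_3\equiv uw$.
\end{lem}

\begin{proof}
The element $b_j$ is a value of $\qf{1,d_j}$, and
\begin{equation}\label{binary}
q_0\simeq u'\qf{1,d_1}\perp w'\qf{1,d_2}\perp u\qf{1,d_3}.
\end{equation}
Since $q_0$ is a subform of $q$, this gives (i). For (ii), one has
$b_1b_2b_3=4c_3^2f\cdot g\sqrt f$ and $b_3\bar b_3=-4\beta_3^2f\cdot uw$.
\end{proof}

Consider the following condition on a field $\kappa$ of characteristic
different from~2.

\medskip

$(*_m)$\quad {\it Every quadratic form of dimension $3\cdot 2^m$ whose class
lies in $I^{m+1}\kappa$ is isotropic.}

\medskip

It holds if the $u$-invariant of $\kappa$ is at most $2^{m+1}$.

\begin{prop}\label{localprop}
In the above situation, assume that every entry is a norm from the cyclic
quartic extension $F(f^{1/4})$. Let $v$ be a discrete valuation of $F$ whose
residue field has characteristic different from $2$ and satisfies $(*_m)$.
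Then $g\in\Sn(F_v)$.
\end{prop}

\begin{proof}
We may assume that $q$ is anisotropic over $F_v$. By \eqref{binary}, none of
$u,w,uw$ is then a square in $F_v$. The algebra $F(f^{1/4})\otimes_FF_v$ is
a product of copies of the field $M=F_v(f^{1/4})$, so every entry is a norm
from $M$.

Let us show that $4$ divides $v(f)$. If not, the ramification index $e$ of
$M/F_v$ is even. Let $M_0$ be the maximal unramified subextension. The norm
to $M_0$ of a unit of $M$ reduces to an $e$-th power, hence is a square. So
the image of $N_{M/F_v}(M^*)$ in $F_v^*/F_v^{*2}$ is generated by the norm
of a uniformizing parameter and has order at most 2. One of $u,w,uw$ would
then be a square, which we have excluded.

If $f$ is a fourth power in $F_v$, then $F_2$ embeds into $F_v$ and $\sqrt f$
becomes a square. Lemma \ref{identity} gives $g\in\Sn(F_v)$.

We are left with the case where $M/F_v$ is unramified of degree 2 or 4. All
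entries then have even valuation, so that over $F_v$ we may take them to be
units. For any unit $b$, the reduction of $q\otimes\pf b$ is isotropic by
$(*_m)$. By Hensel's lemma, {\it every element of even valuation lies in
$\Sigma(F_v)$}.

If $f$ is a square in $F_v$, then $g\sqrt f\in\Sn(F_v)$ by Lemma
\ref{identity}. As $\sqrt f$ has even valuation, $g\in\Sn(F_v)$.

Finally suppose that $f$ is not a square in $F_v$, and extend $v$ to the
unramified extension $F_v(\sqrt f)$. Both $\alpha_j=(c_j+\bar c_j)/2$ and
$\beta_j\sqrt f=(c_j-\bar c_j)/2$ have valuation at least $v(c_j)$. If we had
$v(\beta_j\sqrt f)>v(c_j)$, then $v(\alpha_j)=v(c_j)$, and
$d_j=\alpha_j^2-\beta_j^2f$ would be a square in $F_v$. Therefore
$v(\beta_j\sqrt f)=v(c_j)$ for $j=1,2,3$. Adding these equalities, we get
$$v(g)+3v(\sqrt f)=2v(c_3).$$
Since $v(\sqrt f)$ is even, so is $v(g)$. Hence $g\in\Sn(F_v)$.
\end{proof}

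\section{A cohomology class attached to a relation among spinor norms}
\label{invariant}

We keep the form $q$ of \eqref{defq}. We use three classical facts.

(a) If $\tau$ is an anisotropic Pfister form and $\tau\otimes\psi$ is
isotropic, then the Witt index of $\tau\otimes\psi$ is at least $\dim\tau$
(\cite[Thm.~2]{WS}).

(b) A nonzero anisotropic form in $I^s$ has dimension at least $2^s$, and
in case of equality it is similar to an $s$-fold Pfister form (Arason and
Pfister, \cite[X, \S 5]{Lam}).

(c) The symbol $e(\pi)=(a_1)\cdots(a_s)$ depends only on the isometry class
of $\pi=\pf{a_1,\dots,a_s}$ (\cite{EL}).

\medskip

Let $E\supset F$ and $b\in\Sigma(E)$. The form
$q\otimes\pf b=(\rho\otimes\pf b)\otimes q_0$ is isotropic and lies in
$I^{m+1}E$. By (a), its anisotropic part has dimension at most
$4\cdot2^{m-1}=2^{m+1}$. By (b), we may write
$$q\otimes\pf b=a\pi\quad\text{in }W(E),$$
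with $a\in E^*$ and $\pi$ an $(m+1)$-fold Pfister form, possibly hyperbolic.
Similar Pfister forms are isometric, so $\pi$ is determined by $b$. Hence so
is the Pfister form $\pf a\otimes\pi=\pi+q\otimes\pf b$. By (c), the class
$$\mu(b)=(a)\,e(\pi)\in H^{m+2}(E)$$
is well defined. Its formation commutes with homomorphisms of fields over
$F$.

\begin{lem}\label{compute}
For the elements $b_j$ of \eqref{defg}, one has $\mu(b_1)=\mu(b_2)=0$ and
$$\mu(b_3)=(u)(u')(w')(b_3)\,e(\rho).$$
\end{lem}

\begin{proof}
We compute in $W(F_2)$, using Lemma \ref{identity} (i). We have
$q_0\pf{b_1}=\pf{w,w',b_1}$ and $q_0\pf{b_2}=\pf{u,u',b_2}$, so that one may
take $a=1$ in these two cases. From $\pf{uw,b_3}=0$ we get
$\pf{w,b_3}=\pf{u,b_3}$, whence
$$q_0\pf{b_3}=\pf{u,b_3}\qf{u',w'}=u'\pf{u,b_3,u'w'}.$$
It remains to note that $(u')(u'w')=(u')(w')$.
\end{proof}

\begin{prop}\label{residues}
Let $E\supset F$ be a field, let $b^{(1)},\dots,b^{(s)}\in\Sigma(E)$ be
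elements whose product is a square, and let
$\zeta=\sum_j\mu(b^{(j)})\in H^{m+2}(E)$. Let $v$ be a discrete valuation of
$E$, with uniformizing parameter $t$ and residue field $\kappa$ of
characteristic different from $2$.

(i) If all entries have even valuation, then $\partial_v\zeta=0$.

(ii) Let $v'$ be a discrete valuation of $\kappa$ with residue
characteristic different from $2$. If each entry is the product of a power
of $t$ and a unit whose reduction has even valuation at $v'$, then
$\partial_{v'}\partial_v\zeta=0$.
\end{prop}

\begin{proof}
In case (i), let $V=v$ and $\chi(a)=v(a)\bmod 2$. In case (ii), let $V$ be
the composite of $v$ and $v'$, and let $\chi(a)$ be the parity of the
$v'$-valuation of the reduction of $at^{-v(a)}$. We may replace $E$ by its
henselization at $V$. In both cases $\chi:E^*\to\bbZ/2$ is a homomorphism
which factors through the value group $\Gamma$ of $V$ and vanishes on the
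entries. The residue map under consideration kills any symbol whose slots
all lie in $\operatorname{Ker}\chi$. So it is enough to show that $\zeta$ is
a sum of such symbols.

Suppose that $q_E$ is isotropic. By (a) and (b), $q_E=a\pi_0$ in $W(E)$ with
$\pi_0$ an $m$-fold Pfister form. Then $\mu(b)=(a)\,e(\pi_0)\,(b)$ for every
$b\in E^*$, hence $\zeta=0$.

Suppose that $q_E$ is anisotropic. Let $\varphi$ be any diagonal form with
coefficients in $\operatorname{Ker}\chi$. By Springer's theorem for
henselian valuations, its anisotropic part is an orthogonal sum of forms
$a_\gamma\psi_\gamma$, where the $a_\gamma$ are coefficients of $\varphi$
with distinct classes in $\Gamma/2\Gamma$, and the $\psi_\gamma$ have unit
coefficients and anisotropic reduction. The valuation of a nonzero value of
this sum lies in the class of one of the $a_\gamma$. So all nonzero values
of the anisotropic part of $\varphi$ lie in $\operatorname{Ker}\chi$.

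Taking $\varphi=q$, we find that each $b=b^{(j)}$ lies in
$\operatorname{Ker}\chi$. Now take $\varphi=q\otimes\pf b$. If it is
hyperbolic, then $\mu(b)=0$. Otherwise its anisotropic part is
$a\pf{a_1,\dots,a_{m+1}}$, which represents $a$ and each $aa_l$. All slots
of $\mu(b)=(a)(a_1)\cdots(a_{m+1})$ thus lie in $\operatorname{Ker}\chi$.
\end{proof}

\section{A reciprocity law along a cycle of lines}\label{cycle}

\begin{thm}\label{general}
Let $k$ be a field of characteristic different from $2$ containing $i$. Let
$m\geq 2$, and let $a_1,\dots,a_m\in k^*$ be such that
$\omega=(a_1)\cdots(a_m)\in H^m(k)$ is nonzero. Let $r\geq1$. There exist a
form $q$ as in \eqref{defq} over $k(x,y)$ and elements
$g_1,\dots,g_r\in k(x,y)^*$ with the following properties. Let $k'/k$ be any
field extension with $\omega_{k'}\neq0$, and let $F=k'(x,y)$. Then:

(i) Each $g_l$ lies in $\Sn(F_v)$ for every discrete valuation $v$ of $F$
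whose residue field has characteristic different from $2$ and satisfies
$(*_m)$.

(ii) The classes of $g_1,\dots,g_r$ in the $\bbZ/2$-vector space
$F^*/\Sn(F)$ are linearly independent.
\end{thm}

The proof occupies the rest of this section. The properties which we require
of our choices are preserved under extension of the ground field, so we only
need to treat the case $k'=k$. Let $F=k(x,y)$. On a first reading one may
take $r=1$.

\bigskip

{\it The cycles}

\smallskip

The field $k$ is infinite since $\omega\neq0$. Choose $2r$ distinct elements
$\lambda_l,\lambda'_l\in k$ and put
$$x_l=\frac{x-\lambda_l}{x-\lambda'_l},\qquad
y_l=\frac{y-\lambda_l}{y-\lambda'_l}\qquad(l=1,\dots,r).$$
Let $C_l\subset\bbP^1_k\times\bbP^1_k$ be the union of the four lines
$x_l=0$, $x_l=\infty$, $y_l=0$, $y_l=\infty$. Its four singular points will
be called its {\it corners}. A corner of $C_l$ lies on no other $C_{l'}$.

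Let $R$ be the semilocal ring of $\bbP^1_k\times\bbP^1_k$ at the $4r$
corners, let $J_l\subset R$ be the ideal of $C_l$, and let $J=\bigcap J_l$.
Then $J$ lies in the Jacobson radical and $R/J=\prod R/J_l$. Since the lines
cross transversally, an element of $R/J_l$ is a family of rational functions
on the four lines of $C_l$ which are regular at the corners and agree there.
For $a,b\in F^*$ we write $a\sim_lb$ if $a/b$ is a unit at the corners of
$C_l$ and restricts to $1$ on $C_l$.

\bigskip

{\it The covering}

\smallskip

The function $h_l=(1+ix_l)/(1+x_l)$ takes the value $1$ at $x_l=0$ and the
value $i$ at $x_l=\infty$. We may therefore choose $f_l\in R^*$ which
restricts to $h_l^4$ on the line $y_l=0$ and to $1$ on each of the other
$4r-1$ lines. Let
$$B=R[z_1,\dots,z_r]/(z_1^4-f_1,\dots,z_r^4-f_r).$$
This is a finite \'etale Galois $R$-algebra. Its group is $(\bbZ/4)^r$,
generated by the automorphisms $\sigma_l$, where $\sigma_l$ multiplies $z_l$
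by $i$ and fixes the other $z_{l'}$.

Over each of the $4r$ lines the covering is totally split. Consider the
lines of $C_l$. For $l'\neq l$, the function $z_{l'}$ is constant on each
sheet above them. Above $y_l=0$ the sheets satisfy $z_l=i^eh_l$, and above
the three other lines they satisfy $z_l=i^e$. If one follows a sheet once
around $C_l$, the value of $z_l$ is therefore multiplied by $i^{\pm1}$. Thus
{\it each connected component of $\Spec B/J_lB$ is a cycle of $16$ sheets and
is stable under $\sigma_l$.}

As the Galois group is abelian, all connected components of $\Spec B$ have
the same stabilizer, and this stabilizer contains each $\sigma_l$. So $B$ is
a regular semilocal domain. Its fraction field
$\tF=F(f_1^{1/4},\dots,f_r^{1/4})$ has degree $4^r$ over $F$. Write $N$ for
the norm from $\tF$ to $F$.

\begin{lem}\label{norms}
For each $l$, let $M_l$ be a monomial $a\,x_l^{e}y_l^{e'}$ with $a\in k^*$.
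There exists $c\in\tF^*$ such that $N(c)\sim_lM_l$ for all $l$.
\end{lem}

\begin{proof}
The ring $B$ is factorial. For each line, choose a generator of one of the
prime ideals of $B$ above it. Since the line is totally split, the norm of
this generator generates the ideal of the line in $R$. A suitable product
$c_0$ of powers of these generators is such that, for each $l$, the quotient
$M_l/N(c_0)$ is a unit at the corners of $C_l$. These quotients define an
element $\varepsilon\in(R/J)^*$.

We claim that $\varepsilon$ is the norm of a unit of $B/JB$. For each corner
$P$, assign values in $k^*$ to the $4^r$ points above $P$, with product
$\varepsilon(P)$. Now fix a line. On each sheet above it except one, choose
a function which takes the assigned values above the two corners. On the
last sheet take $\varepsilon$ divided by the product of these functions;
this too takes the assigned values. The functions so obtained agree at the
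crossing points, which proves the claim. Lift this unit to $c'\in B^*$ and
put $c=c_0c'$.
\end{proof}

{\it The form and the elements $g_l$}

\smallskip

By Lemma \ref{norms} we may choose the entries in $N(\tF^*)$ so that, for
every $l$,
\begin{equation}\label{entries}
u\sim_la_1,\quad u'\sim_la_2,\quad w\sim_lx_l,\quad w'\sim_ly_l,\quad
t_j\sim_la_{j+2}\ \ (1\leq j\leq m-2).
\end{equation}
Let $q$ be the form \eqref{defq}, and put
$$\theta=(u)(u')(w)(w')\,e(\rho)\in H^{m+2}(F).$$
Over the completion of $F$ along a line of $C_l$, the class $\theta$ becomes
$\omega\,(x_l)(y_l)$. Taking the residue along the line and then at one of
its corners, we obtain $\omega$. In particular $\theta\neq0$, so none of
$u,w,uw$ is a square in $F$.

For each $l$, all entries are norms from $F(f_l^{1/4})$, hence from
$F(\sqrt{f_l})$, where $\sqrt{f_l}=z_l^2$. Formula \eqref{defg} with $f=f_l$
yields $g_l\in F^*$ and $b_{1,l},b_{2,l},b_{3,l}\in F(z_l^2)^*$.

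\begin{proof}[Proof of Theorem \ref{general}]
Statement (i) is Proposition \ref{localprop}.

For (ii), suppose that $\prod_{l\in S}g_l\in\Sn(F)$ for some nonempty set $S$
of indices. Write this product as $b^{(1)}\cdots b^{(s)}$ with
$b^{(j)}\in\Sigma(F)$. Each $\sqrt{f_l}$ is a square in $\tF$. By Lemma
\ref{identity}, the elements $b^{(j)}$, together with $b_{1,l},b_{2,l},b_{3,l}$
for $l\in S$, form a family in $\Sigma(\tF)$ whose product is a square. Let
$\zeta\in H^{m+2}(\tF)$ be the associated class, as in Proposition
\ref{residues}. By Lemma \ref{compute},
$$\zeta=\xi_{\tF}+\sum_{l\in S}(u)(u')(w')(b_{3,l})\,e(\rho),\qquad
\text{with }\ \xi=\sum_j\mu(b^{(j)})\in H^{m+2}(F).$$
Fix $l\in S$. The automorphism $\sigma_l$ induces conjugation on $F(z_l^2)$
and the identity on $F(z_{l'}^2)$ for $l'\neq l$. By Lemma \ref{identity} (ii),
\begin{equation}\label{jump}
\zeta+\sigma_l\zeta=(u)(u')(w')(uw)\,e(\rho)=\theta_{\tF}.
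\end{equation}

Let $\widetilde C$ be a connected component of $\Spec B/J_lB$. A {\it flag}
is a pair $(L,Q)$, where $L$ is one of the 16 sheets of $\widetilde C$ and $Q$
is one of the two points of $L$ above a corner. The residue field of $Q$ is
$k$. Each flag defines a double residue
$$\delta_{L,Q}=\partial_Q\circ\partial_L:H^{m+2}(\tF)\to H^m(k).$$
Let us show that $\delta_{L,Q}(\zeta)$ does not depend on the flag.

First fix $Q$, and let $L,L'$ be the two sheets through it. For the
two-dimensional regular local ring $B_Q$, the residue maps form a complex
(\cite[Prop.~1.7]{Kato})
$$H^{m+2}(\tF)\to\bigoplus_{\operatorname{ht}\mathfrak p=1}
H^{m+1}(\kappa(\mathfrak p))\to H^m(k).$$
By \eqref{entries}, all entries are units at each $\mathfrak p$ other than
the primes of $L$ and $L'$. At such a $\mathfrak p$ the residue of $\zeta$
vanishes, by Proposition \ref{residues} (i). Hence
$\delta_{L,Q}(\zeta)=\delta_{L',Q}(\zeta)$.

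Next fix $L$, and let $Q,Q'$ be its two points above corners. The valuation
of $\tF$ defined by $L$ has one of $x_l^{\pm1},y_l^{\pm1}$ as a uniformizing
parameter $t$. Its residue field is $k(t')$, where $t'$ is the other
coordinate, and $Q,Q'$ are the points $t'=0,\infty$ of $\bbP^1_k$. By
\eqref{entries}, each entry is a power of $t$ times a unit which reduces to
a monomial in $t'$. By Proposition \ref{residues} (ii), the class
$\partial_L\zeta\in H^{m+1}(k(t'))$ has no residue at the closed points of
$\bbP^1_k$ other than $0$ and $\infty$. The sum of the corestrictions of its
residues over all closed points is zero (\cite[Part I, \S 9]{GMS}). Hence
$\delta_{L,Q}(\zeta)=\delta_{L,Q'}(\zeta)$.

Since $\widetilde C$ is connected, this proves the independence. Now
$\sigma_l$ permutes the flags of $\widetilde C$ and acts trivially on $k$.
Therefore $\delta_{L,Q}(\sigma_l\zeta)=\delta_{L,Q}(\zeta)$, and \eqref{jump}
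gives $\delta_{L,Q}(\theta_{\tF})=0$. But the line below $L$ is totally
split, so $\delta_{L,Q}(\theta_{\tF})=\omega\neq0$. This contradiction proves
(ii).
\end{proof}

\section{Function fields over local and global fields}\label{arith}

We first collect the known results which give condition $(*_m)$.

\begin{lem}\label{star}
Let $m\geq2$. A field $\kappa$ of characteristic different from $2$
satisfies $(*_m)$ in each of the following cases.

(i) It has transcendence degree at most $m$ over a finite field.

(ii) It has transcendence degree at most $m-1$ over a $p$-adic field.

(iii) One has $m=2$, and $\kappa$ has transcendence degree at most $1$ over
$\bbQ(i)$.
\end{lem}

\begin{proof}
By a limit argument we may assume that $\kappa$ is finitely generated over
the given ground field. In case (i) it is a $C_{m+1}$-field, so its
$u$-invariant is at most $2^{m+1}$. In case (ii) the same bound is a theorem
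of Leep \cite{Leep}.

In case (iii), either $\kappa$ is a totally imaginary number field, of
$u$-invariant 4, or it is the function field of a curve over such a field.
In the latter case it has cohomological dimension 3. Hence $I^4\kappa=0$ and
the Arason invariant $I^3\kappa\to H^3(\kappa)$ is injective (\cite{AEJ}).
By a theorem of Suresh \cite{Su}, every element of $H^3(\kappa)$ is a
symbol. So every class in $I^3\kappa$ is that of a 3-fold Pfister form, and
a form of dimension 12 in such a class is isotropic.
\end{proof}

\begin{thm}\label{rational}
Let $n\geq2$ and $r\geq1$. In each of the following cases, there is a
quadratic form $q$ of dimension $3\cdot2^{n-1}$ over $F=K(x_1,\dots,x_n)$,
of the shape \eqref{defq}, such that the kernel of
$$F^*/\Sn(F)\to\prod_{v\in\Omega}F_v^*/\Sn(F_v)$$
contains $(\bbZ/2)^r$. In particular, $\Sha(F,\Spin(q))$ has at least $2^r$
elements.

(i) $K$ is a $p$-adic field containing $i$, with $p$ odd.

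(ii) $K=\bbF(x_0)$, with $\bbF$ a finite field of odd characteristic
containing $i$.

(iii) $n=2$, and $K$ is a suitable finite extension, depending on $r$, of an
arbitrary given number field $K_0$.
\end{thm}

\begin{proof}
In cases (i) and (ii), choose a nonzero symbol $(a_1)(a_2)\in H^2(K)$. Apply
Theorem \ref{general} with $m=n$, with $k'=k=K(x_3,\dots,x_n)$ and with
$\omega=(a_1)(a_2)(x_3)\cdots(x_n)$. We have to check that the residue field
$\kappa$ of any $v\in\Omega$ has characteristic different from 2 and
satisfies $(*_n)$.

In case (ii), $\kappa$ has transcendence degree at most $n$ over $\bbF$. In
case (i), the restriction of $v$ to $K$ vanishes on the $p$-adic units,
since these have a 2-divisible subgroup of finite index. It is thus either
trivial or equivalent to the $p$-adic valuation. Accordingly, $\kappa$ has
transcendence degree at most $n-1$ over $K$, or at most $n$ over the residue
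field of $K$. In all these cases Lemma \ref{star} applies.

In case (iii) the dyadic valuations need a separate argument. We may assume
that $i\in K_0$. Choose a nondyadic finite place $\mathfrak p$ of $K_0$ and
a symbol $\omega\in H^2(K_0)$ which is nonzero at $\mathfrak p$. Let $q$ and
$g_1,\dots,g_r$ be given by Theorem \ref{general} with $k=K_0$ and $m=2$. The
form $q$ has dimension 6, so it is isotropic over the $C_2$-field
$\overline{K}_0(x_1,x_2)$. It is thus isotropic over $K_1(x_1,x_2)$ for some
finite Galois extension $K_1/K_0$, of degree $d$ say.

For each dyadic place of $K_0$, choose an extension of degree $d$ of the
completion which contains a copy of $K_1$. By Krasner's lemma and weak
approximation, there is an extension $K/K_0$ of degree $d$ which has these
fields as its dyadic completions and in which $\mathfrak p$ splits
completely. Then $\omega_K\neq0$, so Theorem \ref{general} applies with
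$k'=K$. Let $v$ be a discrete valuation of $F=K(x_1,x_2)$. If $v(2)>0$, then
$F_v$ contains $K_1(x_1,x_2)$, so $q$ is isotropic over $F_v$ and
$\Sn(F_v)=F_v^*$. If $v(2)=0$, the residue field falls under case (i) or case
(iii) of Lemma \ref{star}.

The assertion on $\Sha$ follows from \eqref{inj}.
\end{proof}

\begin{cor}\label{nrd}
Let $F=K(x_1,x_2)$ be as in Theorem \ref{rational}, with $n=2$. There is a
biquaternion division algebra $A$ over $F$ such that the kernel of
$$F^*/\Nrd(A^*)\to\prod_{v\in\Omega}F_v^*/\Nrd\big((A\otimes_FF_v)^*\big)$$
contains $(\bbZ/2)^r$.
\end{cor}

\begin{proof}
Here $q=q_0$ is an Albert form of $A=(u,u')\otimes(w,w')$. It is anisotropic
because $\Sn(F)\neq F^*$, so $A$ is a division algebra. One has
$\Spin(q_0)\simeq\SL_1(A)$ (\cite[\S\S 15.D, 16.A]{KMRT}). Under this
isomorphism the map \eqref{inj} is induced by the inclusion of $\mu_2$ in
the centre $\mu_4$. It sends the class of $g$ to the class of $g^2$ modulo
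reduced norms.
\end{proof}

\begin{remark}\label{odd}
{\it The above torsors remain nontrivial over every extension $F'/F$ of odd
degree.} Indeed, by Knebusch's norm principle (\cite[VII, Thm.~5.1]{Lam}),
the norm maps $\Sn(F')$ into $\Sn(F)$. If $g\in F^*$ lies in $\Sn(F')$, then
an odd power of $g$, hence $g$ itself, lies in $\Sn(F)$. Thus these torsors
have points in all completions but carry no zero-cycle of degree~1.
\end{remark}

\begin{thm}\label{every}
Let $F$ be a field which is finitely generated

(i) of transcendence degree at least $2$ over a $p$-adic field, $p$ odd, or

(ii) of transcendence degree at least $3$ over $\bbF_p$, $p$ odd, or

(iii) of transcendence degree $2$ over $\bbQ$.

\noindent For each $r\geq1$ there is a semisimple simply connected group
$G/F$ such that $\Sha(F,G)$ has at least $2^r$ elements. One may take
$G=R_{F'/F}\Spin(q)$, where $F'/F$ is a finite extension of constants.
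\end{thm}

\begin{proof}
Let $k$ be the ground field, which is perfect, and let $s$ be the
transcendence degree. After a finite extension of constants, $F$ becomes the
function field of a geometrically integral hypersurface of some degree $d$
in $\bbP^{s+1}_k$. After a further such extension, we may assume that $k$
contains $i$, that the hypersurface has a smooth rational point, and that
some rational point lies outside it. If $d$ is odd, project from the latter
point. If $d$ is even, project from the former. This exhibits the function
field as an extension of a purely transcendental extension of $k$, of odd
degree $d$ or $d-1$. That degree does not change when $k$ is enlarged, as
may be needed in case (iii).

We thus obtain a finite extension of constants $F'/F$ which has odd degree
over a field $F_0$ as in Theorem \ref{rational}. Let $q$ be the form which
that theorem provides. By Remark \ref{odd}, the group $F_0^*/\Sn(F_0)$
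injects into $F'^*/\Sn(F')$. The completion of $F'$ at a discrete valuation
contains the completion of $F_0$ at a discrete valuation. Hence
$\Sha(F',\Spin(q))$ has at least $2^r$ elements. Since $F'/F$ is separable,
$G=R_{F'/F}\Spin(q)$ is semisimple and simply connected, and Shapiro's lemma
identifies $\Sha(F,G)$ with $\Sha(F',\Spin(q))$.
\end{proof}

\begin{remark}
Theorem \ref{general} also applies to $F=k_0(x_1,\dots,x_s)$, with $k_0$
algebraically closed of characteristic different from 2 and $s\geq4$. One
takes $m=s-2$. The residue fields are $C_{m+1}$-fields, so they satisfy
$(*_m)$. The local-global principle for reduced norms thus fails over
$\mathbb C(x_1,x_2,x_3,x_4)$.
\end{remark}

\begin{remark}\label{open}
{\it Two cases are not covered.} Over a dyadic local field, Proposition
\ref{localprop} gives no information at the valuations of residue
characteristic 2. For function fields in $n\geq3$ variables over a number
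field, the argument would require condition $(*_n)$ for function fields in
$n-1$ variables over totally imaginary number fields. We do not prove that
condition here.
\end{remark}

\end{document}
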